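\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sort}{sort}

\begin{document}

\title{Splitting a Convex Polytope into Many Parts in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a convex polytope in $\reals^3$ whose $n$ vertices are colored with any number of colors can be split into the convex hulls of the color classes in $O(n)$ expected time. The best previous bound was $O(n(\log\log n)^2)$. We also show that, after polynomial preprocessing, the convex hull of any $k$ vertices can be computed in the expected time needed to sort $k$ integers.
\end{abstract}

Chazelle et al.~\cite{cdhmst} showed that a planar Delaunay triangulation with red and blue vertices can be split into the triangulations of the two colors in linear expected time. Chazelle and Mulzer~\cite{cm} extended this to convex polytopes in $\reals^3$ and raised the problem for more colors. With $\chi$ colors, repeated splitting takes $O(n\log\chi)$ time, which for large $\chi$ is no better than starting from scratch. To our knowledge the best general bound is $O(n(\log\log n)^2)$, due to Buchin and Mulzer~\cite{bm}. They also gave a data structure that finds the hull of any $k$ vertices in $O(k(\log\log n)^2)$ expected time. We settle the splitting problem with an $O(n)$ randomized algorithm, and we reduce the query time to that of integer sorting.

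Algorithm~1 uses the technique of Buchin~\cite{b} and Buchin and Mulzer~\cite{bm} of locating a point in a random sample by a short walk from a nearby point. For Delaunay triangulations the nearby points come from nearest-neighbor graphs, and these come from quadtrees. A general polytope offers no suitable metric, and our main task is to build a substitute for the quadtree from planarity alone. The two recursive calls follow the pattern of Karger, Klein and Tarjan~\cite{kkt}. Planar separators were applied to the polytope of a random sample by Dehne et al.~\cite{dddfk}. We work on a real RAM with $O(\log n)$-bit integers and no floor function. The input set $P$ is in general convex position: all points are vertices of $\conv P$, and no four are coplanar.

\begin{figure}[t]
\hrule\smallskip
\noindent\textbf{Algorithm 1:} Splitting a polytope
\smallskip\hrule\smallskip
\noindent\textbf{Input:} $\conv P$ and a coloring of $P$\\
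\textbf{Output:} the convex hulls of the color classes
\begin{enumerate}\itemsep0pt
\item Solve the classes with fewer than $100$ points directly and split them off. If only a constant number of points remain, solve them directly and stop.
\item Build the tree of cells.
\item Use the tree to list $O(n)$ pairs of points of equal color.
\item Split off a random half of every class and compute the hulls of these halves recursively.
\item For every listed pair $\{p,q\}$ in which $q$ lies in the half and has degree at most $B''$, and $p$ does not lie in the half, test the facets at $q$. If $p$ sees one, find all facets seen by $p$ by a local search, giving up if there are more than $B''$. Go through the points so located in random order. Insert each one unless it \emph{interferes} with a point inserted before, i.e., the two see equal or adjacent facets of the hull of the half.
\item Split off the remaining points, compute the hulls of their classes recursively, and merge the two hulls of each color.
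\end{enumerate}
\hrule
\end{figure}

\paragraph{General Setup.}
A \emph{cap} is an open halfspace. Caps are \emph{disjoint} if they share no point of $P$. We identify a facet of a polytope with the cap beyond it, and a point in this cap \emph{sees} the facet. The \emph{pencil} of an edge consists of the caps that miss the polytope and have the edge on their boundary. Each of them is covered by the two facets at the edge. We need three elementary facts.
\begin{itemize}\itemsep0pt
\item[(F1)] The vertices in a cap are connected in the graph of the polytope. The facets seen by a point are connected in the dual graph.
\item[(F2)] A cap that misses the polytope is covered by three facets.
\item[(F3)] If $p$ and $q$ lie in a cap that misses the polytope, then they lie in a common cap of the pencil of some edge.
\end{itemize}
Fact (F2) is linear programming duality. For (F3), put the origin inside the polytope and note that $\min(\langle u,p\rangle,\langle u,q\rangle)$ attains its maximum over the polar polytope on an edge. We also use the following results.
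\begin{itemize}\itemsep0pt
\item[(K1)] Given the hull of a set in general convex position, the hull of one subset can be found in linear expected time~\cite{cm}. The hull of the union of two convex polytopes can be found in linear time~\cite{c}.
\item[(K2)] For a random $r$-subset $R$ of $P$ and fixed $c\ge1$, the expectation of $\sum_f|f\cap P|^c$, taken over the facets of $\conv R$, is $O(r(n/r)^c)$~\cite{cs}.
\item[(K3)] There is a constant $c_0\geq 1$ with the following property. If a family of nonempty subsets of a finite set $Y\subset\reals^3$ is cut out by halfspaces and has at most $\nu$ pairwise disjoint members, then at most $c_0\nu$ points of $Y$ meet all its members~\cite{mp}.
\item[(K4)] From a planar graph with $m$ vertices we can remove $O(m/\sqrt r)$ vertices in $O(m)$ time so that all components have at most $r$ vertices~\cite{g}.
\end{itemize}

Let $C=2000$ and $\kappa=\lceil150c_0\rceil$. The constants $\ell_0,B,B',B''$ are chosen sufficiently large, in this order. Put $P$ in random order and let $R_\ell$ consist of the first $n_\ell$ points, where $n_\ell=n$ for $\ell<\ell_0$ and $n_\ell=\lfloor n_{\ell-1}/\ell^C\rfloor$ for $\ell\ge\ell_0$. Let $L$ be the last index with $n_L\ge4$. We may assume $L\ge\ell_0+3$, and we ignore indices above $L$. An \emph{$\ell$-facet} is a facet of $\conv R_\ell$. A cap is \emph{$\ell$-empty} if it contains no point of $R_\ell$.

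For each $i\geq\ell_0$ we apply (K4) to the dual graph of $\conv R_i$. This removes $O(n_i/i^{20})$ facets and leaves components of at most $i^{40}$ facets, the \emph{$i$-pieces}. Let $V_\ell$ be the set of points of $P\setminus R_\ell$ that see no removed $i$-facet for $\ell\le i\le3\ell$. For each such $i$, a point of $V_\ell$ sees facets of exactly one $i$-piece by (F1), and we say that it lies in this piece. By (F3),
\begin{equation}\label{eq:iso}
\parbox{0.82\textwidth}{points of $V_\ell$ in a common $i$-empty cap lie in the same $j$-piece whenever $\ell\le i\le j\le3\ell$.}
\end{equation}

\paragraph{Cells in a Round.}
Like the squares of a quadtree, our cells should have two properties: a small cap meets few cells, and a cell is met by few disjoint large caps. The pieces provide the first property. To get the second we cut along facets, but we refuse any cut that would split a small cap a second time.

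We proceed in rounds $\ell=L-2,\ldots,\ell_0$. Each round defines a partial labeling of $P$. A label has a list of \emph{walls}, which are caps containing all points with this label. Two walls are \emph{opposite} if they are the two sides of one plane. In round $L-2$ all points have the same label, the \emph{root}, which has no walls.

In a round $\ell\le L-3$ we evaluate the labeling only on the \emph{test points}, the points of $R_{\ell-1}\cap V_\ell$. Two points are \emph{near} if they lie in a common $\ell$-empty cap. The round has four steps.
\begin{itemize}
\item[(R1)] A point of $V_\ell$ that has label $Q$ in round $\ell+1$ and lies in the $\ell$-piece $\pi$ gets the \emph{provisional label} $(Q,\pi)$. This label inherits the walls of $Q$.

\item[(R2)] If $\ell$ is a power of two, we forget most walls. A label $(Q,\pi)$ is \emph{frequent} if more than a fraction $\ell^{-50}$ of the test points in $\pi$ carry it. For any two frequent labels in $\pi$ that have opposite walls we \emph{retain} one such pair, and we drop all other walls. Two points of $V_\ell$ in $\pi$ are in the same \emph{atom} if they see the same $\ell$-facets and no plane retained in $\pi$ separates them. All points of an atom, labeled or not, get as their new provisional label the frequent label that is most common among the test points of the atom. They get none if no such label occurs.

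\item[(R3)] The test points with a given provisional label form a \emph{cell}. A point of a cell $X$ is \emph{exposed} if it is near a test point outside some wall of $X$. An $(\ell+1)$-facet is \emph{blocked} for $X$ if it separates two near points of $X$, one of which is near an exposed point of $X$. We apply the following rules as long as possible, preferring the first. In both rules the parts inherit the walls of $X$.
\begin{itemize}\itemsep0pt
\item If $X$ is not connected under nearness, split it into its components.
\item If an unblocked $(\ell+1)$-facet contains some but not all points of $X$, cut $X$ along its plane. Each part gets its side as a new wall.
\end{itemize}

\item[(R4)] The final cells are the labels of round $\ell$. A point gets the label of any test point that has the same provisional label and sees the same $\ell$-, $(\ell+1)$- and $(\ell+2)$-facets. It gets no label if there is no such test point. This is well defined, since (R3) never separates two such test points.
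\end{itemize}
For each final cell we search exhaustively for at most $\kappa$ facets of its $(\ell+2)$-piece that cover its test points, and we \emph{store} them if they exist.

The labels of round $\ell$ are the nodes of level $\ell$ in the tree. The parent of a cell with provisional label $(Q,\pi)$ is $Q$. The points labeled in round $\ell_0$, all of which are test points, are attached to their cells as leaves. Finally we prune every node of level $\ell$ that has more than $\ell^{6C}$ children. The root survives, since it has at most $n_{L-4}=O(L^{5C})$ children.

\paragraph{Listing Pairs.}
Consider the leaves of one color $S$. If there are at most $B$, we list all pairs. Otherwise call a node \emph{big} if more than $B$ of them lie below it. We choose $B$ so that big nodes have level at least $\ell_0+6$. The \emph{home} of a point is its lowest big ancestor. We order the points by the preorder number of their home, breaking ties by their own preorder number, and list all pairs at most $B$ positions apart.

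For a big node $Z$ of level $\ell$, the \emph{group} of $Z$ consists of the points of $S$ below $Z$ whose home has level at least $\ell-3$. A point is in at most four groups. We process each nonempty group as follows.
\begin{itemize}
\item[(P1)] Each point $p$ chooses a facet $g(p)$ that it sees among those stored at its ancestor of level $\ell-6$. It leaves the group if there is none. Then each point leaves independently with probability $1/2$.
\item[(P2)] We compute the polytope $M$ obtained by removing the caps $g(p)$ of the remaining points from a fixed tetrahedron with $P$ in its interior. These caps are $(\ell-4)$-facets, so each gives a facet of $M$. One of the points that chose a facet becomes its \emph{representative} and is paired with the others that chose it. We also pair the representatives of adjacent facets.
\item[(P3)] Let $I$ be the set of representatives that see only their own facet of $M$. We list the edges of $\conv I$, or all pairs if $|I|\le3$.
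\end{itemize}
In total we list $O(n)$ pairs.

\paragraph{Analysis.}
We first show that the tree has the two desired properties for most points. We then bound the time of Steps~2 and~3, and finally show that Step~5 inserts a constant fraction of the points. In Lemmas~\ref{lem:two} and~\ref{lem:good} the hidden constants do not depend on $\ell_0$. All arbitrary choices are made according to positions in the random order. Thus the pieces of index at least $\ell$ and the labels of round $\ell+1$ depend only on the first $n_\ell$ points. Given these points, $T=R_{\ell-1}\setminus R_\ell$ is a uniformly random subset of $P\setminus R_\ell$ of size at least $(\ell^C-1)n_\ell$.

By (K2) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mass}
\parbox{0.82\textwidth}{a family of at most $\delta n_i$ many $i$-facets, however chosen, is seen by $O(\sqrt\delta\,n)$ points in expectation.}
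\end{equation}
In particular $E|P\setminus V_\ell|=O(n/\ell^9)$.

Fix a round $\ell\le L-3$. Let $\ell^*$ be the least power of two above $\ell$, or $L-2$ if that is smaller. For $p\in V_\ell$ let $\Pi(p)$ consist of the planes of all facets in the $i$-pieces of $p$ for $\ell<i\le3\ell$, together with the planes retained in its $\ell^*$-piece. Then $|\Pi(p)|=O(\ell^{100})$, and by~\eqref{eq:iso} any $(\ell+1)$-empty cap containing $p$ determines $\Pi(p)$.

If $p$ has a label in round $\ell+1$, we can find it by starting from the atom of $p$ in round $\ell^*$ (or from the root) and following the subsequent rounds. So this label is determined by the pieces of $p$ and its position relative to $\Pi(p)$. Moreover, every wall that $p$ has during round $\ell$ is bounded by a plane of $\Pi(p)$. Indeed, a wall created in round $i$ cuts a connected cell, and so comes from the common $(i+1)$-piece of the points of that cell. If (R2) relabels $p$ in round $\ell$, the new label comes from a point $p'$ of the same atom, and $\Pi(p')=\Pi(p)$.

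For an $\ell$-piece $\pi$, take the planes of its facets and the sets $\Pi(p)$ of its points, $O(\ell^{140})$ planes in all. Two points of $V_\ell$ in $\pi$ have the same \emph{type} if none of these planes separates them and both or neither are labeled in round $\ell+1$. There are $O(\ell^{420})$ types per piece. They do not depend on $T$, and round $\ell$ treats all points of a type alike.

\begin{lemma}\label{lem:two}
There are sets $P=G_{L-2}\supseteq\dots\supseteq G_{\ell_0}$ with $E|P\setminus G_{\ell_0}|=O(n/\ell_0^7)$ such that the following holds for $\ell\le L-3$. Every point of $G_\ell$ has a label in round $\ell$, whose parent is its label in round $\ell+1$. The points of $G_\ell$ in an $\ell$-empty cap carry at most two labels.
\end{lemma}

\begin{proof}
Let $G=G_{\ell+1}\cap V_\ell$. We put $p\in G$ into $G_\ell$ if it meets two conditions.
\begin{itemize}\itemsep0pt
\item[(i)] If (R2) is executed, the provisional label of $p$ is frequent and does not change.
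\item[(ii)] For every edge of a facet in the $\ell$-piece of $p$, some test point of the type of $p$ lies in all caps of the pencil of this edge that contain $p$.
\end{itemize}
Such a point has a label with the required parent. By (ii) and (F3), any two near points of $G_\ell$ have test points of their types that are near. We call these \emph{twins}.

We prove the bound of two labels by induction, together with the claim that near points of $G_\ell$ with different labels have opposite walls. Let each point of $G_\ell$ move with the test points of its type. Both statements survive (R1) by~\eqref{eq:iso}, and (R2) by (i). A split into components does not separate near points of $G_\ell$, because it does not separate their twins. A cut gives opposite walls to the points it separates.

It remains to exclude that a cut of a cell $X$ separates $p_1,p_2\in G_\ell$ in an $\ell$-empty cap that also contains a point $q\in G_\ell$ of another cell. In that situation the cell of $q$ lies outside a wall of $X$. The twins of $p_1$ and $q$ therefore give an exposed point $y\in X$ of the type of $p_1$. The twins $x_1,x_2$ of $p_1,p_2$ are near and are separated by the cut, and $x_1$ is near $y$ because they see a common $\ell$-facet. So the cut is blocked.

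Now we count the lost points. For a fixed type and edge, the sets of caps of the pencil that contain the individual points are nested. The points violating (ii) thus precede all points of $T$ in a linear order that does not depend on $T$, and their expected number is at most $n/|T|$. There are $O(n_\ell\ell^{460})$ choices of a type and an edge, so (ii) loses $O(n/\ell^9)$ points.

For (i) we first count test points. An $\ell$-facet is $(\ell+1)$-empty, so the points of $G$ in a piece carry at most $2\ell^{40}$ provisional labels. Hence at most $2\ell^{-10}|T|$ test points of $G$ have a label that is not frequent. Within an atom, all points of $G$ with frequent labels have the same label, since otherwise a retained plane would separate them. If this label loses the vote, the winning label has at least as many votes, and all of them come from outside $G$. So at most $2\ell^{-10}|T|+|T\setminus G|$ test points of $G$ violate (i).

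The set of all points violating (i) is a union of intersections of types with $G$. If such an intersection makes up a fraction $\mu$ of $P\setminus R_\ell$, its fraction of $T$ differs from $\mu$ by at most $\sqrt{\mu/|T|}$ in expectation. These errors sum to $O(\sqrt{n_\ell\ell^{420}/|T|})=O(\ell^{-9})$. Thus (i) loses at most $E|P\setminus G|+O(n/\ell^9)$ points in expectation.

For $b_\ell=E|P\setminus G_\ell|$ we obtain $b_\ell\le2b_{\ell+1}+O(n/\ell^9)$ if $\ell$ is a power of two, and $b_\ell\le b_{\ell+1}+O(n/\ell^9)$ otherwise. The loss of round $\ell$ is multiplied by at most $2\ell$ in total, so $b_{\ell_0}=O(n/\ell_0^7)$.
\end{proof}

\begin{lemma}\label{lem:good}
There is a set of leaves, the \emph{good} points, that contains all but $O(n/\ell_0^7)$ points of $P$ in expectation and satisfies the following for $\ell_0\le\ell\le L-3$.
\begin{itemize}\itemsep0pt
\item[(a)] The good points in an $\ell$-empty cap lie below at most two nodes of level $\ell$.
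\item[(b)] The good points below a node $X$ of level $\ell$ are covered by the facets stored at $X$.
\item[(c)] At most $26\kappa$ pairwise disjoint caps contain both a good point below $X$ and a point of $R_{\ell+3}$.
\end{itemize}
The good points can be identified in polynomial time.
\end{lemma}

\begin{proof}
We use the following observation twice.
\begin{equation}\label{eq:tripod}
\parbox{0.82\textwidth}{If a polytope has three disjoint connected sets of vertices, its boundary does not contain three disjoint triangles that each have a corner in all three sets.}
\end{equation}
Otherwise a new vertex inside each triangle would give a planar graph with a $K_{3,3}$ minor.

Fix $\ell$. Let $d$ be the distance in the graph on $V_\ell$ that joins two points if they lie in a common $(\ell+1)$-empty cap. We define three kinds of \emph{exceptional} pieces. To each exceptional piece we assign a signature, and we show that no three pieces have the same signature.

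\emph{First kind.} An $\ell$-piece is exceptional if one of its final cells $X$ has three exposed points $x_1,x_2,x_3$ at pairwise distance more than $3$. Let $g_a$ be an $\ell$-empty cap containing $x_a$ and a test point $q_a$ outside a wall of $X$. Let $z_a$ be the point where the segment $x_aq_a$ first leaves a wall $H_a$ of $X$. As $z_a\in g_a$, it sees an $(\ell+1)$-facet $f_a$, and $f_a$ contains $x_a$ or $q_a$. For $b\ne a$, the distance condition implies that neither $g_a$ nor $f_a$ contains $x_b$ or $q_b$, so neither contains $z_b$. The signature is $(H_a,f_a)_{a=1,2,3}$. Since $f_1$ determines the $(\ell+1)$-piece of $X$ and the set $\Pi(x_1)$, there are $O(n_{\ell+1}\ell^{380})$ signatures.

Suppose that cells $X_1,X_2,X_3$ from different pieces have the same signature, with points $z_{ja}$ and caps $g_{ja}$. Let $A_j=X_j\cup\{z_{j1},z_{j2},z_{j3}\}$ and $K=\conv(A_1\cup A_2\cup A_3)$. By~\eqref{eq:iso}, an $\ell$-empty cap that meets $X_j$ contains no test point of the other two pieces, and so misses the other two sets $A_i$. The points of $X_j$ are vertices of $K$ because $K\subseteq\conv P$. The plane of $H_a$ supports $K$ and contains no test point, and $g_{ja}$ contains $z_{ja}$ but no other point $z_{ib}$. So $z_{ja}$ is also a vertex. Since $X_j$ is connected under nearness, (F1) shows that $A_j$ is connected in $K$. The triangle $z_{1a}z_{2a}z_{3a}$ lies on the boundary of $K$, inside $f_a$ and outside $f_b$ for $b\ne a$. This contradicts~\eqref{eq:tripod}.

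If the piece of a final cell $X$ is not exceptional, then $X$ is covered by two $d$-balls of radius $6$. This is clear if $X$ lies in a single $(\ell+1)$-facet. Otherwise every $(\ell+1)$-facet seen by a point $x\in X$ is blocked, so $x$ is within distance $3$ of an exposed point. The exposed points in turn are covered by two balls of radius $3$.

\emph{Second kind.} An $(\ell+1)$-piece is exceptional if it contains a $d$-ball of radius $6$ with $75$ points $x_a$, no two of which see a common $(\ell+2)$-facet. The ball lies in a single $(\ell+2)$-piece. Consider the planes of the facets in this piece and of the facets adjacent to them. They meet the boundary of $\conv V_\ell$ in convex curves, any two of which share at most two points or a segment. So they cut this boundary into $O(\ell^{80})$ open connected regions. By (F1), all points in the region of $x_a$ see the same $(\ell+2)$-facets as $x_a$.

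Again by (F1), there is a path $\gamma_a$ from the center of the ball to $x_a$ in the graph of $\conv V_\ell$ that is covered by six $(\ell+1)$-empty caps. Its vertices lie in the $(\ell+1)$-piece of the ball. By (F2) it is covered by $18$ facets of $\conv R_{\ell+2}$, so it meets at most $18$ of the $75$ regions. A digraph on $75$ vertices with out-degrees at most $18$ has an independent set of size at least $75/37>2$. Hence we can select three indices so that each of the three paths avoids the other two regions. These three regions are the signature, and there are $O(n_{\ell+2}\ell^{240})$ signatures.

Suppose that three pieces have the same signature. Paths from different pieces are disjoint. Inside each region, connect the three endpoints by a tree, and stop each path when it first reaches its tree. This draws a $K_{3,3}$ minor on a sphere, which is impossible.

If an $(\ell+1)$-piece is not exceptional, each ball of radius $6$ in it is covered by at most $75c_0$ facets of $\conv R_{\ell+2}$. This follows from (K3) after applying polarity about an interior point of $\conv R_{\ell+2}$.

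\emph{Third kind.} An $(\ell+2)$-piece is exceptional if it has a facet $g$ for which there are $27$ pairwise disjoint caps $D_a$, each containing a point $x_a\in g\cap V_\ell$ and a point of $R_{\ell+3}$. By (F1), $D_a$ contains a neighbor $v_a$ of $x_a$ in $\conv(R_{\ell+3}\cup\{x_a\})$. This is a vertex of a facet in the common $(\ell+3)$-piece of the $x_a$. The signature is $(v_1,\ldots,v_{27})$, and there are $O(n_{\ell+3}\ell^{1080})$ signatures.

Suppose that three pieces have the same signature, with facets $g_j$, caps $D_{ja}$ and points $x_{ja}$. For each $b$, at most six indices $a\ne b$ have $x_{ib}\in D_{ja}$ for some $i,j$. As $27/13>2$, we can keep three indices among which this never happens. Move each $g_j$ slightly outward, so that it still contains the $x_{ja}$ and its closure misses all $v_a$ and all $x_{ia}$ with $i\ne j$. Let $z_{ja}$ be the point where $v_ax_{ja}$ crosses its plane, and let $K$ be the hull of the three $v_a$ and the nine $z_{ja}$. The triangles $z_{j1}z_{j2}z_{j3}$ are disjoint and lie in supporting planes of $K$. The cap $D_{ja}$ contains $v_a$ and $z_{ja}$, but no $v_b$ or $z_{ib}$ with $b\ne a$. Hence all twelve points are vertices, and the sets $\{v_a,z_{1a},z_{2a},z_{3a}\}$ are connected. This contradicts~\eqref{eq:tripod}.

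\emph{The good points.} In all three cases there are $O(n_{i+1}\ell^{1080})$ exceptional $i$-pieces, and they contain $O(n_i\ell^{-880})$ facets. Also, at most $n_{\ell-2}/\ell^{6C}=O(n_\ell/\ell^{4C})$ nodes of level $\ell$ have too many children, and each belongs to one $\ell$-piece. A point of $G_{\ell_0}$ is good if it lies in no exceptional piece of any round and below no pruned node. By~\eqref{eq:mass} this loses $O(n/\ell^9)$ further points per round.

Part (a) follows from Lemma~\ref{lem:two}. If $X$ has a good point below it, then none of its three pieces is exceptional. So it is covered by two balls and hence by $\kappa$ facets, which gives (b) by (R4). Each of these facets accounts for at most $26$ caps in (c). Finally, all conditions can be tested in polynomial time, since caps cut out only $O(n^3)$ subsets of $P$.
\end{proof}

Algorithm~1 does not need to know which points are good.

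\begin{lemma}\label{lem:time}
Steps~2 and~3 take $O(n)$ expected time.
\end{lemma}

\begin{proof}
We delete the points from $\conv P$ in reverse order. A deletion takes time linear in the degree~\cite{agss}, which is constant in expectation. This yields all hulls $\conv R_\ell$ and the history of their incremental construction. Each facet in the history is covered by the two older facets at its horizon edge. So we can trace a point backwards from its own insertion, always moving to an older facet that it sees, until we reach an $i$-facet. A local search then finds all $i$-facets that it sees. In round $\ell$ we do this for all points of $R_{\ell-1}\setminus R_\ell$ and all $i$ with $\ell\le i\le6\ell$. By (K2) and backwards analysis, the facets created by the $t$th insertion are seen $O(n_{\ell-1}/t)$ times by these points in expectation. The expected cost is therefore $n_{\ell-1}\ell^{O(1)}$.

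With these facets we can decide membership in $V_\ell,\ldots,V_{\ell^*}$ and follow the label of a test point from round $\ell^*$ down to round $\ell+1$. This takes $\ell^{O(1)}$ time per point, since the outcomes of (R2) and (R4) are recorded in lists with at most one entry per type. Nearness is tested using (F3). The remaining work in a piece is polynomial in $\ell$ and in the number of its test points. By (K2), round $\ell$ takes $n_{\ell-1}\ell^{O(1)}$ expected time. As $n_{\ell-1}=O(n/2^\ell)$, the sum is $O(n)$.

In Step~3 we sort all colors together by radix sort. Lowest common ancestors and level ancestors take constant time after linear preprocessing~\cite{ht,bf}. If $p_1,p_2,\ldots$ are the leaves of a color in preorder, the home of $p_i$ is the lowest common ancestor of $p_j$ and $p_{j+B}$ that is deepest among $j\le i\le j+B$. It remains to process a group of $k$ points at a node $Z$ of level $\ell$ in $O(k)$ expected time.

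For (P2) we use tables. The descendants of $Z$ of level $\ell-6$ store $u=\ell^{O(1)}$ distinct caps, which we number and perturb symbolically into general position~\cite{em}. Put the origin inside $\conv R_L$ and let $s=\lfloor\sqrt\ell\rfloor$. For every sequence of at most $s$ of these caps we precompute the polytope that they leave of the tetrahedron and its canonical decomposition into $O(s)$ simplices with apex at the origin. We also record, for each of the $u$ planes, the simplices that it meets. We keep the results in a trie. The cost is $2^{O(\sqrt\ell\log\ell)}$ for each of the $O(n/2^\ell)$ nodes of level $\ell$, so $O(n)$ in total.

If there are at most $s$ caps, we look $M$ up. Otherwise we draw $s$ of them at random and use the table to distribute all planes to the simplices. With probability at least $1/2$, the lists have total size $O(k)$ and maximum size $O(k\log s/s)\le k/\sqrt s$~\cite{cs}. We abort and repeat as soon as a bound is exceeded. Then we recurse on each list and keep the vertices that lie in its simplex. These are exactly the vertices of $M$. The recursion has depth $O(\log u/\log s)=O(1)$. Since $u=k^{O(1)}$, a radix sort of the triples of planes at the vertices recovers the edges of $M$ in $O(k)$ time.

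For (P3), by (F1) it suffices to test a representative against the facets adjacent to its own, so we find $I$ in $O(k)$ time. We triangulate the facets of $M$ as fans by pulling its vertices symbolically outward one after the other, and then perturb them into general position. Now we insert the points of $I$ into $M$ in random order. The facet of a point is still present when its turn comes, so no point location is needed. Its neighbors among the vertices of $M$ are vertices of this facet. By planarity and backwards analysis it has at most six neighbors in $I$ in expectation. So $\conv(M\cup I)$ takes $O(k)$ expected time. Every point of $I$ is a vertex of this polytope, and (K1) gives $\conv I$.
\end{proof}

Call two points of a color \emph{close} if they lie in a cap that contains exactly three points of this color.

\begin{lemma}\label{lem:pairs}
There is a constant $\delta>0$ such that, if every color has at least $100$ points, the pairs listed in Step~3 contain a matching of close pairs of expected size at least $\delta n$.
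\end{lemma}

\begin{proof}
Let the color $S$ have $k$ good points, and let $Y\subseteq P$ meet all caps that contain at least three of them. Enlarge $Y$ to at least four points. Each good point of $S\setminus Y$ sees a facet of $\conv Y$, and each facet is seen by at most two of them. Hence $k\le5|Y|$. By (K3) there are at least $(k/5-4)/c_0$ pairwise disjoint caps with at least three good points of $S$ each. Shrink them until they have exactly three, and discard those that contain another point of $S$. If $b$ points of $P$ are not good, at least $4n/(25c_0)-2b$ caps remain over all colors. For large $\ell_0$ the expectation of this number is at least $\delta_0n$, where $\delta_0=2/(25c_0)$.

Let $D$ be one of these caps. Let $\ell\ge\ell_0$ be the least index for which $D$ is $\ell$-empty, or $L-2$ if there is none below $L-2$. By Lemma~\ref{lem:good}(a), two of its three points, $p$ and $q$, lie below the same node $Z$ of level $\ell$. We show that for most caps $D$ the pair $\{p,q\}$ is listed with constant probability. If $Z$ is not big, the points of $S$ below it are consecutive in our order, and the pair is listed. So assume that $Z$ is big.

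Suppose first that one of the homes, say that of $p$, has level at most $\ell-4$. Let $X$ be the ancestor of $p$ of level $\ell-4$. Call a big node \emph{special} if it has at least two big children, or if it is the home of a point whose position in the order is a multiple of $B$. The tree of big nodes has at most $|S|/B$ leaves. So there are $O(|S|/B)$ special nodes, and they have $O(|S|/B)$ big children. It follows that $O(|S|/B)$ big nodes lie at most four levels below a special node.

If the path from $Z$ to $X$ contains a special node, we charge $D$ to $X$. Otherwise, if $p$ or $q$ has a special ancestor of level at most $\ell-4$, we charge $D$ to that ancestor. Since $D$ contains a point of $R_{\ell-1}$, Lemma~\ref{lem:good}(c) shows that a node is charged at most $26\kappa$ times per color. So $O(n/B)$ caps are charged in total. If $D$ is not charged, both homes lie on one downward path from $Z$ without special nodes. The nodes of this path are consecutive in preorder among the big nodes. Thus no position between those of $p$ and $q$ is a multiple of $B$, and the pair is listed.

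Suppose now that both homes have level at least $\ell-3$, so that $p$ and $q$ are in the group of $Z$. By Lemma~\ref{lem:good}(b), $g(p)$ and $g(q)$ exist. Every cap chosen in this group is $(\ell-4)$-empty, and no point of the group has a big ancestor of level $\ell-4$. By Lemma~\ref{lem:good}(a), such a cap contains at most $2B$ good points of the group. The groups have total size at most $4n$. So, except for at most $8Bn/B'$ caps $D$, each of $p$ and $q$ lies in the chosen caps of at most $B'$ other points. With probability at least $2^{-2B'-3}$, the points $p$ and $q$ stay in (P1), while all other points whose caps contain $p$ or $q$ leave, as does the third point of $D$.

Assume that this happens. If $g(p)=g(q)$, the pair is listed in (P2). Otherwise both points are representatives. If one of them sees the facet of the other, it sees exactly two facets of $M$. These are adjacent by (F1), and again the pair is listed in (P2). In the remaining case $D\cap I=\{p,q\}$, so the pair is listed in (P3) by (F1).

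We choose $B$ and then $B'$ so that at most $\delta_0n/2$ caps are charged or excepted. The lemma follows with $\delta=\delta_02^{-2B'-4}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P\subset\reals^3$ be a set of $n$ points in general convex position, colored with any number of colors. Given $\conv P$, Algorithm~1 computes the convex hulls of all color classes in $O(n)$ expected time.
\end{theorem}

\begin{proof}
A facet created in Step~5 is covered by the two old facets at its horizon edge. So inserting a point does not change the facets seen by a point that does not interfere with it, and the algorithm is correct. By (K1) and Lemma~\ref{lem:time}, a call takes linear expected time apart from its two recursive calls.

Let $n$ now be the number of points left after Step~1, and consider a close pair $\{p,q\}$ from Lemma~\ref{lem:pairs}. With probability at least $1/10$, the point $q$ is the only one of the three points in the cap that belongs to the random half. Then, by (F1), $pq$ is an edge of the hull of $p$ and the half, so $p$ sees a facet at $q$.

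At most $6n/B''$ vertices of the hulls of the halves have degree above $B''$. By (K2) with $c=1$ and $c=2$, and because every facet has three neighbors, the expected numbers of point--facet conflicts and of interfering pairs are $O(n)$. So in expectation only $O(n/B'')$ points see more than $B''$ facets or interfere with more than $B''$ points. For large $B''$, Step~5 therefore locates an expected number of at least $\delta n/20$ points that interfere with at most $B''$ others. Each of them is inserted with probability at least $1/(B''+1)$.

Inserted points take part in neither recursive call. Hence the expected total size of the calls decreases by a constant factor from each depth of the recursion to the next, and the expected running time is linear.
\end{proof}

Since the tree does not depend on the colors, it can also serve queries. Let $\sort(k)\ge k$ bound the expected time for sorting $k$ integers of $O(\log n)$ bits, with $\sort(k)/k$ nondecreasing.

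\begin{corollary}
For every fixed $\gamma>0$, a set $P\subset\reals^3$ of $n$ points in general convex position can be preprocessed in polynomial expected time into a structure of size $O(n^{1+\gamma})$, such that the hull of any $k$ points of $P$, given by their indices, can be computed in $O(\sort(k))$ expected time.
\end{corollary}

\begin{proof}
Suppose first that all query points are good in a precomputed tree with its tables. We run Algorithm~1 with one color and use this tree in all calls, so no splitting of the input is needed. The proof of Lemma~\ref{lem:pairs} applies with $b=0$. Step~3 takes linear time apart from a constant number of integer sorts. As in Theorem~\ref{thm:main}, the expected time is $O(\sort(k))$.

To cover all points we use iterative reweighting~\cite{w}. We may assume $\gamma\le1$. Start with unit weights and repeat the following $t=4\lceil\log_2n\rceil$ times. For each $p$, take a sphere that is tangent at $p$ to a plane supporting $\conv P$ only in $p$, and that lies on the same side as $P$. Replace $p$ by as many copies as its weight, placed in general position on this sphere and infinitesimally close to $p$. The copies are in convex position, and choosing one copy per point preserves all orientations. Build trees for the copies until at most a fraction $\eta$ of them are not good. By Lemma~\ref{lem:good}, for large $\ell_0$ the expected number of attempts is constant. Keep this tree, and double the weight of every point without a good copy.

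The final total weight is at most $n(1+\eta)^t$, which is at most $n^{1+\gamma/2}$ for a small constant $\eta$. This gives the space bound. As $2^{t/2}\ge n^2$, it also shows that every point has a good copy in at least half of the trees. To answer a query we pick a random tree, compute the hull of the points that have a good copy in it, recurse on the others, and merge by (K1). The expected number of remaining points at least halves each time.
\end{proof}

The query time cannot be improved without improving integer sorting under the same preprocessing. If $\conv P$ has a vertex $v$ adjacent to all others, numbered in their order around $v$, then the hull of $v$ and any $k$ other points reveals the sorted order of their numbers. We have not tried to optimize the constants, which are very large. We leave open whether the queries can be supported after near-linear preprocessing, and whether Theorem~\ref{thm:main} can be made deterministic.

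\end{document}
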